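# A short proof of the deterministic KPZ limit for directed polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee proved that in dimension $d\ge3$, throughout the $L^2$ regime, local averages of the directed polymer height function converge in $L^2$ to the solution of the deterministic KPZ equation. We give a short proof that uses only Jensen's and Hölder's inequalities and the central limit theorem. Its main ingredient is an elementary inequality that bounds a negative moment of a partition function by a second-moment expression. This replaces concentration of measure and removes the assumption that the noise is a Lipschitz function of a Gaussian. A supplement extends the theorem to the whole weak disorder phase.

## 1. Introduction

### The theorem

Fix $d\ge3$, $\beta>0$ and a Lipschitz function $g:\mathbb R^d\to\mathbb R$. Let $(\xi_{i,z})_{i\ge1,\,z\in\mathbb Z^d}$ be i.i.d., with $m(b):=\mathbb E e^{b\xi_{1,0}}<\infty$ for all $b\in\mathbb R$. Let $\mathcal Q(n,y)$ be the set of nearest-neighbour paths $(q_0,\dots,q_n)$ in $\mathbb Z^d$ with $q_n=y$. Define

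$$
f_\varepsilon(n,y)=\frac1\beta\log\sum_{q\in\mathcal Q(n,y)}\exp\Big(\beta g(\varepsilon q_0)+\beta\sum_{i=1}^n\xi_{i,q_i}\Big),
$$

$$
\eta_n=\mathbb E\log\Big[(2d\,m(\beta))^{-n}\sum_{q\in\mathcal Q(n,0)}\exp\Big(\beta\sum_{i=1}^n\xi_{i,q_i}\Big)\Big].
$$

With $G$ a standard Gaussian vector in $\mathbb R^d$, put

$$
h(t,x)=\frac1\beta\log\mathbb E\exp\big(\beta g(x+\sqrt{t/d}\,G)\big).
$$

This is the Cole–Hopf solution of $\partial_th=\frac1{2d}\Delta h+\frac\beta{2d}|\nabla h|^2$ with $h(0,\cdot)=g$. Let $\rho_d<1$ be the return probability of simple random walk on $\mathbb Z^d$, and let $\mu=\mu(\beta)=m(2\beta)/m(\beta)^2\ge1$.

**Theorem 1.** *Suppose $\mu<1/\rho_d$. Then $\eta=\lim_n\eta_n$ exists and is finite. Moreover, let $t>0$ and $x\in\mathbb R^d$, and let $r_\varepsilon\to\infty$ with $\varepsilon r_\varepsilon\to0$ as $\varepsilon\to0$. Put*

$$
t_\varepsilon=\lfloor\varepsilon^{-2}t\rfloor,\qquad B_\varepsilon=\{y\in\mathbb Z^d:|y-\lfloor\varepsilon^{-1}x\rfloor|\le r_\varepsilon\}.
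$$

*Then, as $\varepsilon\to0$,*

$$
\tilde f^{(\varepsilon)}(t,x):=\frac1{|B_\varepsilon|}\sum_{y\in B_\varepsilon}f_\varepsilon(t_\varepsilon,y)-\frac{t_\varepsilon}\beta\log(2d\,m(\beta))-\frac\eta\beta\ \longrightarrow\ h(t,x)\quad\text{in }L^2.
$$

This contains the main theorem of Chatterjee [7, Theorem 2.2], together with [7, Proposition 2.1]. There the noise is a Lipschitz function of a Gaussian, so $m$ is finite, and $\beta<\beta_0:=\sup\{b\ge0:\mu(b)<1/\rho_d\}$. Since $\log m$ is convex, $\mu$ is nondecreasing on $[0,\infty)$, so $\beta<\beta_0$ implies $\mu(\beta)<1/\rho_d$.

### Previous work

The only proof of the theorem that I know of is the original one. It has two main parts, and both have a literature.

*Factorization.* The partition function is approximately a deterministic factor times a factor that depends only on the nearby noise. In [7] this is proved on a mesoscopic scale, using Green function and conditional variance estimates. For bounded $g$ it also follows from the central limit theorem of Comets and Yoshida [9], of which Lacoin [15] gave a short proof by the FKG inequality. See [10] for the continuous setting.

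*Lower tail.* To take logarithms in $L^2$, one must control the probability that the partition function is small. Three methods are available.

- The standard method, used in [7], is Talagrand's concentration argument, adapted to polymers by Carmona and Hu [6]; see also [5, 14]. It combines a concentration inequality for the noise, the Paley–Zygmund inequality and a gradient estimate.
- For Gaussian noise, Chen's convexity theorem [8] gives $\mathbb EZ^{-p}\le(\mathbb EZ^2)^{p(p+1)/2}$ for a partition function $Z$ of mean one; see [16] and [11, Proposition 2.4]. This does not cover the noise class of [7], where $\log Z$ need not be convex in the underlying Gaussian variables.
- Junk [12] obtained a negative moment throughout weak disorder by a stopping time argument, for noise bounded below. An extension to unbounded noise is stated in the preprint [2]; see Section 4.

### What is new

The main new ingredient is Lemma 2. It gives a negative moment for general noise by two applications of Jensen's inequality, and reduces the lower tail to the same two-walk expectation that controls the factorization.

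We keep Chatterjee's plan of splitting off a local factor and averaging it, but take that factor at a *fixed* depth. The factorization then becomes a single second-moment identity, of the kind used by Bolthausen [4].

As a result, the proof needs no concentration inequality, gradient bound, heat kernel or Green function estimate, or mesoscopic scale. Nor does it use FKG, stopping times or martingale convergence. Sections 2 and 3 are the complete proof, and they quote no result about polymers. We do not recover the rates in the intermediate estimates of [7], which are not part of the theorem.

Section 4 is not needed for Theorem 1. It answers the question in [7] of whether the theorem holds beyond the $L^2$ regime.

## 2. A negative moment from a second moment

**Lemma 2.** *Let $V$ be a finite set, and let $(\omega_v)_{v\in V}$ be i.i.d. copies of a random variable $\omega>0$ with $\mathbb E\omega=1$. For $I\subset V$ write $\omega_I=\prod_{v\in I}\omega_v$. Let $Z=\sum_Ia_I\omega_I$, where the constants $a_I\ge0$ are not all zero. Let $\theta>0$ be such that $\lambda_\theta:=\mathbb E\omega^{2+\theta}\,\mathbb E\omega^{-\theta}<\infty$, and put $p=\theta/(2+\theta)$. Then*

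$$
\mathbb EZ\cdot\mathbb EZ^{-p}\le\Big(\sum_{I,J}a_Ia_J\,\lambda_\theta^{|I\cap J|}\Big)^{1/(2+\theta)}.
$$

At $\theta=0$ the sum on the right is exactly $\mathbb EZ^2$.

*Proof.* Let $(\omega'_v)$ be an independent copy of $(\omega_v)$. Let $Z^{(I)}$ be obtained from $Z$ by replacing $\omega_v$ with $\omega'_v$ for all $v\in I$. Then $Z^{(I)}$ has the law of $Z$ and is independent of $\omega_I$. Define the random probability vector $\pi_I=a_I\omega_I/Z$ and the ratios $R_{IJ}=\prod_{v\in I\cap J}\omega'_v/\omega_v$. Then $Z^{(I)}=Z\sum_J\pi_JR_{IJ}$, and so

$$
\begin{aligned}
\mathbb EZ\cdot\mathbb EZ^{-p}
&=\mathbb E\sum_Ia_I\omega_I\,(Z^{(I)})^{-p}
=\mathbb E\sum_I\pi_IZ^{1-p}\Big(\sum_J\pi_JR_{IJ}\Big)^{-p}\\
&\le\mathbb E\sum_{I,J}\pi_I\pi_J\,Z^{1-p}R_{IJ}^{-p}\\
&\le\Big(\mathbb E\sum_{I,J}\pi_I\pi_J\,Z^2R_{IJ}^{-\theta}\Big)^{1/(2+\theta)}.
\end{aligned}
$$

The first inequality is Jensen's for $u\mapsto u^{-p}$. The second is Jensen's for $u\mapsto u^{2+\theta}$, under the probability measure $\mathbb E\sum_{I,J}\pi_I\pi_J(\cdot)$; note that $(1-p)(2+\theta)=2$ and $p(2+\theta)=\theta$.

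Finally, $\pi_I\pi_JZ^2=a_Ia_J\omega_I\omega_J$, and independence gives $\mathbb E[\omega_I\omega_JR_{IJ}^{-\theta}]=\lambda_\theta^{|I\cap J|}$. ∎

Resampling along a path is the size-biasing construction used for polymers by Birkner [3]. Comparing the resampled set $I$ with a second sample $J$ was suggested by the planting trick [1], as used by Mossel, Niles-Weed, Sun and Zadik [17]. To my knowledge the inequality itself is new.

## 3. Proof of Theorem 1

Write $n=t_\varepsilon$. Throughout, $\varepsilon$ is small and $y\in B_\varepsilon$. Constants $C$ do not depend on $\varepsilon$, on $y$, or on the depth $\ell$ introduced below.

### Setup

Let $(\omega_{k,z})_{k\ge0,\,z\in\mathbb Z^d}$ be i.i.d. copies of $\omega=e^{\beta\xi_{1,0}}/m(\beta)$, so that $\mathbb E\omega=1$ and $\mathbb E\omega^2=\mu$. Norms $\|\cdot\|_q$ refer to this noise. Let $S,S'$ be independent simple random walks from $0$, with expectation $\mathbf E$. Set

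$$
e_\ell=\prod_{k=0}^{\ell-1}\omega_{k,\,y+S_k},\qquad
\phi=\exp\big(\beta g(\varepsilon y+\varepsilon S_n)-\beta h(t,x)\big),
$$

$$
W_\ell(y)=\mathbf E[e_\ell],\qquad Z_\varepsilon(y)=\mathbf E[\phi\,e_n].
$$

Write $e'_\ell$ and $\phi'$ for the same functions of $S'$.

Reverse time by putting $q_{n-k}=y+S_k$ and identifying $\omega_{k,z}$ with $e^{\beta\xi_{n-k,z}}/m(\beta)$ for $k<n$. This shows that

$$
\beta\big(\tilde f^{(\varepsilon)}(t,x)-h(t,x)\big)+\eta\ \overset{\text{law}}=\ \frac1{|B_\varepsilon|}\sum_{y\in B_\varepsilon}\log Z_\varepsilon(y).\tag{1}
$$

In the same way, $\eta_\ell=\mathbb E\log W_\ell(y)$. We must show that $\eta_\ell$ converges to a finite limit $\eta$, and that the right side of (1) tends to $\eta$ in $L^2$.

We first record three facts about the walks. Since $\mathbf Ee^{u\cdot S_n}=(d^{-1}\sum_i\cosh u_i)^n\le e^{n|u|^2/2}$ and $\varepsilon^2n\le t$, every exponential moment of $|\varepsilon S_n|$ is bounded in $\varepsilon$. As $g$ is Lipschitz and $\varepsilon y$ is bounded,

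$$
\mathbf E\phi^q\le C_q\qquad\text{for every }q\in\mathbb R.\tag{2}
$$

Next fix $\ell$. As $\varepsilon\to0$, we have $\varepsilon y+\varepsilon S_\ell\to x$ uniformly in $y$ and in the path. Replacing $\varepsilon y+\varepsilon S_\ell$ by $x$ therefore changes $\phi$ by a factor that tends uniformly to $1$. The remaining increment $\varepsilon(S_n-S_\ell)$ is independent of the first $\ell$ steps. It has bounded exponential moments, and it converges in law to $\sqrt{t/d}\,G$ by the central limit theorem. By the definition of $h$,

$$
\mathbf E[\phi\mid S_0,\dots,S_\ell]\to1\quad\text{as }\varepsilon\to0,\text{ uniformly in }y\text{ and }S_0,\dots,S_\ell.\tag{3}
$$

Finally, let $N_\ell=\#\{0\le k<\ell:S_k=S'_k\}$ and $N=N_\infty$. The process $(S_k-S'_k)_k$ has the law of $(S_{2k})_k$, so $\mathbf P(N>j)=\rho_d^{\,j}$. Fix $\Lambda>\mu$ and $s>1$ with $\Lambda^s<1/\rho_d$. Then $\mathbf E\Lambda^{sN}<\infty$. By (2) and Hölder's inequality, every function $F\ge0$ of the two walks satisfies

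$$
\mathbf E[\phi\phi'F]\le C\,(\mathbf EF^s)^{1/s}.\tag{4}
$$

### Step 1: $Z_\varepsilon$ is close to $W_\ell$

For $\ell\le n$ we have $\mathbb E[e_ne'_\ell]=\mu^{N_\ell}$. Expanding the square gives

$$
\mathbb E\big(Z_\varepsilon(y)-W_\ell(y)\big)^2
=\mathbf E\big[\phi\phi'(\mu^{N_n}-\mu^{N_\ell})\big]+\mathbf E\big[(\phi-1)(\phi'-1)\mu^{N_\ell}\big].
$$

For fixed $\ell$, the second term tends to $0$ uniformly in $y$ as $\varepsilon\to0$: condition on the first $\ell$ steps of both walks and use (3). By (4), the first term is at most $C(\mathbf E(\mu^N-\mu^{N_\ell})^s)^{1/s}$. This bound tends to $0$ as $\ell\to\infty$, by dominated convergence. Since $\|\cdot\|_1\le\|\cdot\|_2$,

$$
\lim_{\ell\to\infty}\ \limsup_{\varepsilon\to0}\ \max_{y\in B_\varepsilon}\|Z_\varepsilon(y)-W_\ell(y)\|_1=0.\tag{5}
$$

### Step 2: taking logarithms

Since $\lambda_\theta\to\mu$ as $\theta\downarrow0$, we can fix $\theta>0$ with $\lambda_\theta\le\Lambda$. Let $p=\theta/(2+\theta)\in(0,1)$. Apply Lemma 2 to $Z_\varepsilon(y)$, with

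$$
a_I=\mathbf E\big[\phi\,;\ \{(k,y+S_k):0\le k<n\}=I\big].
$$

Together with (4), it gives

$$
\mathbf E\phi\cdot\mathbb EZ_\varepsilon(y)^{-p}\le\big(\mathbf E[\phi\phi'\Lambda^N]\big)^{1/(2+\theta)}\le C.
$$

By (3), $\mathbf E\phi\ge1/2$ for small $\varepsilon$. The same argument, with $1$ in place of $\phi$, applies to $W_\ell(y)$. Hence

$$
\mathbb EZ_\varepsilon(y)^{-p}+\mathbb EW_\ell(y)^{-p}\le C.\tag{6}
$$

Both variables also have finite mean, so their logarithms lie in $L^2$.

For $a\ge b>0$ and $0<\alpha\le1$ we have $\alpha\log(a/b)\le(a/b)^\alpha-1\le(a-b)^\alpha b^{-\alpha}$. Take $\alpha=p/4$, square, and apply the Cauchy–Schwarz and Jensen inequalities. For positive random variables $X,Y$ this yields

$$
\mathbb E(\log X-\log Y)^2\le\frac{16}{p^2}\,\|X-Y\|_1^{p/2}\,\big(\mathbb EX^{-p}+\mathbb EY^{-p}\big)^{1/2}.
$$

So (5) and (6) imply

$$
\delta_\ell:=\limsup_{\varepsilon\to0}\ \max_{y\in B_\varepsilon}\|\log Z_\varepsilon(y)-\log W_\ell(y)\|_2\ \longrightarrow\ 0\qquad\text{as }\ell\to\infty.\tag{7}
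$$

In the special case $g=0$ we have $Z_\varepsilon=W_n$, and $n=t_\varepsilon$ runs through all large integers. Thus (7) gives $\lim_\ell\limsup_n|\eta_n-\eta_\ell|=0$. Therefore $(\eta_n)$ is a Cauchy sequence, and it has a finite limit $\eta$.

### Step 3: averaging

Fix $\ell$. The variables $\log W_\ell(y)$ are identically distributed, with mean $\eta_\ell$ and finite variance. Those at $y$ and $y'$ are independent when $|y-y'|>2\ell$, because they involve disjoint sets of noise variables. Since $r_\varepsilon\to\infty$,

$$
\operatorname{Var}\Big(\frac1{|B_\varepsilon|}\sum_{y\in B_\varepsilon}\log W_\ell(y)\Big)\le\frac{(4\ell+1)^d\operatorname{Var}(\log W_\ell(0))}{|B_\varepsilon|}\longrightarrow0.
$$

By the triangle inequality,

$$
\limsup_{\varepsilon\to0}\Big\|\frac1{|B_\varepsilon|}\sum_{y\in B_\varepsilon}\log Z_\varepsilon(y)-\eta\Big\|_2\le\delta_\ell+|\eta_\ell-\eta|.
$$

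Let $\ell\to\infty$. In view of (1), Theorem 1 is proved. ∎

## 4. Supplement: the whole weak disorder phase

The sequence $W_n=W_n(0)$ is a positive martingale, so it has an almost sure limit $W_\infty$. *Weak disorder* means that $\mathbb P(W_\infty>0)>0$. By [9, 13], it holds throughout the high temperature phase $\beta<\beta_c$, and also at $\beta_c$ when $\beta_c$ is finite. Chatterjee [7] asked whether his theorem holds for all $\beta<\beta_c$.

**Theorem 3.** *Theorem 1 remains true when the hypothesis $\mu<1/\rho_d$ is replaced by weak disorder.*

The hypothesis $\mu<1/\rho_d$ was used only to prove (5), and to prove (6) for some $p\in(0,1)$. It suffices to prove these two statements under weak disorder.

### Proof of (5)

We quote two results.

- Under weak disorder, $W_n$ converges in $L^1$ [9, Proposition 3.1].
- For $1\le\ell\le n$ and any $[0,1]$-valued function $\psi$ of the walk, $\|\mathbf E[\psi(e_n-e_\ell)]\|_1\le\|W_n-W_\ell\|_1$ [15, Lemma 2.1].

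Those papers omit the weight at time $0$. It is an independent factor of mean one and affects neither statement.

Write $\phi=\min(\phi,K)+(\phi-K)^+$ with $K>0$. Then

$$
\|Z_\varepsilon(y)-W_\ell(y)\|_1\le K\|W_n-W_\ell\|_1+2\mathbf E(\phi-K)^++\mathbf E\big|\mathbf E[\phi\mid S_0,\dots,S_\ell]-1\big|.
$$

By (2), the middle term is at most $C/K$. Let $\varepsilon\to0$, using (3), then $\ell\to\infty$, and then $K\to\infty$. This proves (5).

### Proof of (6)

We first show that $\sup_n\mathbb EW_n^{-p}<\infty$ for some $p\in(0,1)$. This is stated in [2]. The argument there lets $r\uparrow1$ in $\sum_i\mathbb P(\tau=i)^r$, for a stopping time $\tau$, without showing that the sum is finite for any $r<1$, so we give a proof. We follow Junk [12], with one change that handles unbounded noise: we reveal one site at a time and stop *before* a large drop can occur.

List the space-time sites that $(k,S_k)$ can visit as $v_1=(0,0),v_2,v_3,\dots$, in order of nondecreasing time. Write $v\in S$ if the walk visits $v$. Let $\mathcal G_j=\sigma(\omega_{v_1},\dots,\omega_{v_j})$, and for $j\ge1$ define

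$$
M_j=\mathbf E\Big[\prod_{i\le j:\ v_i\in S}\omega_{v_i}\Big],\qquad
D_j=\mathbf E\Big[\prod_{i\le j:\ v_i\in S}\omega_{v_i}\,;\ v_{j+1}\notin S\Big].
$$

Then $(M_j)$ is a positive martingale, and $W_n=M_{j_n}$, where $j_n$ is the number of listed sites with time less than $n$. Hence $M_j\to W_\infty$ almost surely. The variable $D_j$ is $\mathcal G_j$-measurable, and $M_{j+1}\ge D_j>0$.

If $v_{j+1}=(k,z)$, then $M_j-D_j=\mathbf E[e_k;S_k=z]\le W_k/(2d)$. So $\liminf_jD_j\ge(1-\frac1{2d})W_\infty$, and $\inf_jD_j>0$ with positive probability. Choose $c>0$ such that

$$
\tau=\inf\{j\ge1:D_j<c\}\quad\text{satisfies}\quad\mathbb P(\tau<\infty)<1.
$$

For every finite $j$ with $1\le j\le\tau$, we have $M_j\ge U:=\min(c,\omega_{0,0})$.

Put $b_n=\mathbb EW_n^{-p}$. By Jensen's inequality, $b_n$ is finite and nondecreasing in $n$. For $j<j_n$, split each path at its first site outside $\{v_1,\dots,v_j\}$. This writes $W_n/M_j$ as a convex combination, with $\mathcal G_j$-measurable coefficients, of shifted copies of variables $W_k$ with $k\le n$. Each copy is independent of $\mathcal G_j$. Jensen's inequality therefore gives

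$$
\mathbb E[W_n^{-p}\mid\mathcal G_j]\le M_j^{-p}\,b_n.
$$

Use this on each event $\{\tau=j\}$ with $j<j_n$, and use $W_n\ge U$ on $\{\tau\ge j_n\}$. We obtain

$$
b_n\le\mathbb EU^{-p}+b_n\,\mathbb E[U^{-p};\tau<\infty].
$$

As $p\downarrow0$, the last expectation tends to $\mathbb P(\tau<\infty)<1$, by dominated convergence. Hence $\sup_nb_n<\infty$ for some $p\in(0,1)$.

It remains to treat $Z_\varepsilon$. The Cauchy–Schwarz inequality gives $W_n(y)^2\le Z_\varepsilon(y)\,\mathbf E[\phi^{-1}e_n]$. Applying Cauchy–Schwarz again, then Jensen's inequality and (2), we get

$$
\mathbb EZ_\varepsilon(y)^{-p/4}\le b_n^{1/2}\,(\mathbf E\phi^{-1})^{p/4}\le C.
$$

Thus (6) holds with exponent $p/4$, and Theorem 3 follows. ∎
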